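\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Spec{\operatorname{Spec}}
\def\codim{\operatorname{codim}}
\def\reldim{\operatorname{reldim}}
\def\tr{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Relative dimension and smoothing theorems over an arbitrary base}
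\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman's smoothing theorem says that a morphism of universal relative
dimension at least $n$ is universally open wherever its fibers have
dimension $n$. It applies to stacks locally of finite type over a universally
catenary scheme. We extend it, together with the composition law which makes
its hypothesis verifiable, to all algebraic stacks over any scheme, under a
condition which we show to be the weakest possible. We also show that
Osserman's own definitions need no catenary hypothesis, and that a single base
change, by the affine line, accounts for all base changes of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Many deformation arguments on moduli spaces take the following form. The
construction of a space bounds its dimension over the base from below, a
special fiber is found to attain the bound, and one concludes that the points
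of this fiber deform. Osserman \cite{os} made a theory out of this pattern. He
defined what it means for a morphism to have \emph{(universal) relative
dimension at least $n$}, showed that these bounds add under composition, and
proved a smoothing theorem: a morphism with universal relative dimension at
least $n$ is universally open where its fibers have dimension $n$, and is flat
there if the base is reduced and the fibers are geometrically reduced
\cite[Proposition 3.7, Lemma 4.2, Corollaries 7.4 and 7.6]{os}.

His schemes are universally catenary. As this property does not descend along
\'etale covers, his stacks are required to be locally of finite type over a
universally catenary scheme. The aim of this paper is to remove these
restrictions, and to find the exact scope of the method.

To do so we use two further conditions. A morphism $X\to Y$ of locally
Noetherian schemes has \emph{stable} relative dimension at least $n$ if the one
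morphism $\AA^1_X\to\AA^1_Y$ has relative dimension at least $n$.
\emph{Valuative} relative dimension (Definition \ref{def:val}) is measured on
schemes of finite type over valuation rings, and makes sense over any base.
Writing $\delta_xf$ for the dimension at $x$ of the fiber of $f$, our main
result is the following.

\begin{thm}\label{thm:main}
Let $S$ be any scheme, and $f:\cX\to\cY$ a morphism locally of finite type
between any algebraic stacks over $S$.
\begin{enumerate}
\item[(i)] Lower bounds on valuative relative dimension are preserved by
arbitrary base change, and add under composition.
\item[(ii)] Suppose $f$ has valuative relative dimension at least $n$. Then
$\delta_xf\geq n$ for all $x$, and $f$ is universally generizing on the open
substack $\cU$ where $\delta_xf=n$. If $f$ is locally of finite presentation,
it is universally open on $\cU$; if also $\cY$ is reduced, then $f$ is flat at
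each point of $\cU$ at which its fiber is geometrically reduced.
\item[(iii)] Conversely, if $f$ is universally generizing and $\delta_xf\geq n$
for all $x$, then $f$ has valuative relative dimension at least $n$.
\item[(iv)] Suppose $S$ is locally Noetherian and $\cY$ is locally of finite
type over $S$. Then for relative dimension at least $n$ we have
$$\text{universal}\ \Longrightarrow\ \text{stable}\ \Longrightarrow\
\text{valuative}.$$
The first implication is an equivalence if $S$ is the spectrum of a field or of
$\ZZ$. The second is an equivalence for all $f$ and $n$ if and only if
$\dim S\leq 1$.
\end{enumerate}
\end{thm}

The valuative condition cannot be weakened. Any condition on morphisms of
$S$-schemes which is compatible with base change and with composition by flat
morphisms, and which yields the smoothing theorem, implies it (Proposition
\ref{prop:maximal}). Thus (iv) says that Osserman's condition is the optimal
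one for schemes of finite type over a field or over $\ZZ$, and that it is not
optimal over any base of dimension at least two.

On the way we show that the catenary hypothesis can be dropped from the
original definitions, including the non-universal one, and we prove a
quantitative form of Osserman's second smoothing theorem in that generality
(Proposition \ref{prop:smoothing-2}). We also find that over an algebraically
closed field his two notions differ by at most one (Corollary \ref{cor:gap}),
and we give a class of singular targets for which the naive dimension count
is a universal bound (Proposition \ref{prop:hypersurface}).

For a closed immersion, universal relative dimension at least $-c$ means that
the ideal has superheight at most $c$ in the sense of Hochster \cite{ho1}. The
closest precedents for \S\ref{sec:base-change} are two theorems of Koh on
superheight, recalled in \cite[Theorems 2.2 and 2.3]{br}: among algebras of
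finite type it suffices to test normalizations of quotient domains, and for
affine algebras over a field it suffices to test algebras of finite type
\cite{koh}. Universal openness is known to be detected by the affine spaces of
all dimensions \cite[8.10.2]{ega}, and by \'etale base changes
\cite[Theorem 19]{kol}. Emerton and Gee \cite{eg} develop the dimension
theory of locally Noetherian stacks in a different direction.

In \S\ref{sec:prelims} we fix notation and state the results we quote. We
remove the catenary hypothesis in \S\ref{sec:noeth}, and study base change in
\S\ref{sec:base-change}. The valuative theory is developed in
\S\ref{sec:val}, and \S\ref{sec:exs} contains examples. We pass to stacks and
finish the proof of Theorem \ref{thm:main} in \S\ref{sec:stacks}.

\section{Preliminaries}\label{sec:prelims}

A \textbf{generic point} of a scheme is the generic point of one of its
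irreducible components. A morphism is \textbf{generizing} if generizations lift
along it. Flat morphisms are generizing, and a morphism locally of finite
presentation is generizing if and only if it is open \cite[1.10.4]{ega}.
Subscripts denote base change.

Let $f:X\to Y$ be locally of finite type, $x\in X$, and $y=f(x)$. We write
$\tr(x/y)$ for the transcendence degree of $\kappa(x)$ over $\kappa(y)$, and
$$\delta_xf=\dim_xX_y=\dim\cO_{X_y,x}+\tr(x/y).$$
This function is invariant under base change, and is upper semicontinuous
\cite[13.1.3]{ega}. At a generic point of $X$ it equals $\tr(x/y)$.

\begin{defn}
We say that $f$ has the \textbf{smoothing property in dimension $n$} if
$\delta_xf\geq n$ for all $x$, and $f$ is universally generizing on the open
set where $\delta_xf=n$.
\end{defn}

This property is preserved by base change.

\begin{notn}
If $Y$ is locally Noetherian, we set
$$e_x(X/Y)=\dim\cO_{X,x}+\tr(x/y)-\dim\cO_{Y,y}.$$
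\end{notn}

If $Y$ is in turn locally of finite type over a locally Noetherian scheme $Z$,
then
\begin{equation}\label{eq:add}
e_x(X/Z)=e_x(X/Y)+e_y(Y/Z).
\end{equation}
For a local homomorphism $A\to B$ of Noetherian local rings we have
$\dim B\leq\dim A+\dim B/\fm_AB$, with equality in the flat case
\cite[Theorem 15.1]{mat}. Hence $e_x(X/Y)\leq\delta_xf$, with equality if $f$
is flat. The dimension inequality \cite[5.6.5]{ega}, applied to each component
of $X$ over the closure of its image, gives
\begin{equation}\label{eq:dim-ineq}
e_x(X/Y)\leq\max_\eta e_\eta(X/Y),
\end{equation}
where $\eta$ runs over the generic points of $X$ specializing to $x$. Equality
holds if $Y$ is irreducible and universally catenary.

\begin{lem}\label{lem:flat}
Let $Y'\to Y$ be a flat morphism of locally Noetherian schemes, let
$X'=X_{Y'}$, and let $x'\in X'$ lie over $x$. Then $e_{x'}(X'/Y')=e_x(X/Y)$.
\end{lem}

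\begin{proof}
Let $y'\in Y'$ be the image of $x'$, and $F=\cO_{X',x'}/\fm_y\cO_{X',x'}$. The
maps $\cO_{X,x}\to\cO_{X',x'}$ and $\cO_{X_y,x}\to F$ are flat with the same
closed fiber, so
$$\dim\cO_{X',x'}-\dim\cO_{X,x}=\dim F-\dim\cO_{X_y,x}.$$
The maps $\cO_{Y,y}\to\cO_{Y',y'}$ and $\cO_{Y'_y,y'}\to F$ are also flat, so
$$\dim F=\dim\cO_{Y',y'}-\dim\cO_{Y,y}+\dim\cO_{X'_{y'},x'}.$$
Thus $\delta_xf-e_x(X/Y)=\dim\cO_{Y,y}+\dim\cO_{X_y,x}-\dim\cO_{X,x}$ is
unchanged by the base change, and so is $\delta_xf$.
\end{proof}

We need two known results over non-Noetherian bases. The first combines
\cite[I, 3.4.7]{rg} with \cite[14.3.10]{ega}.

\begin{prop}\label{prop:val-rings}
Let $T$ be an integral affine scheme, dominant and of finite type over a
valuation ring $V$, with generic fiber of dimension $k$. Then $T$ is flat and
of finite presentation over $V$, and all its nonempty fibers have pure
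dimension $k$.
\end{prop}

\begin{prop}\label{prop:flatness}
Let $f:X\to Y$ be universally open and locally of finite presentation, with $Y$
reduced. If the fiber of $f$ is geometrically reduced at $x$, then $f$ is flat
at $x$.
\end{prop}

For locally Noetherian $Y$ this is \cite[15.2.2]{ega}. In general we may take
$X$ and $Y=\Spec A$ affine. By a theorem of Rydh \cite[\S 6]{ry}, $f$ is then a
base change of a universally open morphism of finite type over a finitely
generated subring of $A$. That subring is reduced, so the Noetherian case
applies.

\section{Relative dimension without catenary hypotheses}\label{sec:noeth}

In this section and the next, all schemes are locally Noetherian, and
$f:X\to Y$ is locally of finite type.

\begin{defn}\label{def:rel-dim}
We say that $f$ has \textbf{relative dimension at least $n$} if
$e_\eta(X_Z/Z)\geq n$ for every integral closed subscheme $Z\subseteq Y$ and
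every generic point $\eta$ of $X_Z$. It has \textbf{stable relative dimension
at least $n$} if $\AA^1_X\to\AA^1_Y$ has relative dimension at least $n$. It
has \textbf{universal relative dimension at least $n$} if every base change to
a locally Noetherian scheme has relative dimension at least $n$.
\end{defn}

These conditions are local on $X$, and we say that one of them holds
\textbf{at $x$} if it holds on a neighborhood of $x$. If $X'$ is the closure of
$\eta$, then
$$e_\eta(X_Z/Z)=\dim X'_{f(\eta)}-\codim_Z\overline{f(X')},$$
so the first condition is that of \cite[Definition 3.1]{os}.

Over a universally catenary base, the dimension formula carries the inequality
from generic points to all points. In general \eqref{eq:dim-ineq} goes in the
wrong direction for this. The key observation is that the freedom to vary $Z$
makes up for it.

\begin{prop}\label{prop:pointwise}
The morphism $f$ has relative dimension at least $n$ if and only if
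$e_x(X_Z/Z)\geq n$ for every closed subscheme $Z\subseteq Y$ and every
$x\in X_Z$.
\end{prop}

\begin{proof}
The ``if'' direction is clear. For the other, let $y=f(x)$, and induct on
$r=\dim\cO_{Z,y}$. Replacing $Z$ by a reduced component whose local ring at $y$
has dimension $r$ does not increase $e_x(X_Z/Z)$, so we may take $Z$ integral.

Suppose that some generic point $\eta$ of $X_Z$ specializing to $x$ lies over
$y$; this is automatic when $r=0$. Then
$$e_x(X_Z/Z)\geq\delta_xf-r\geq\tr(\eta/y)-r=e_\eta(X_Z/Z)\geq n.$$

Otherwise, the finitely many minimal primes of $\cO_{X_Z,x}$ all contract to
non-maximal primes of $\cO_{Z,y}$. Choose $a\in\fm_y$ outside these
contractions, and let $Z_1$ be the reduced closure in $Z$ of
$\Spec\cO_{Z,y}/(a)$. Then $\dim\cO_{Z_1,y}=r-1$, and
$\dim\cO_{X_{Z_1},x}\leq\dim\cO_{X_Z,x}-1$ by the choice of $a$. Hence
$e_x(X_Z/Z)\geq e_x(X_{Z_1}/Z_1)$, which is at least $n$ by induction.
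\end{proof}

By this proposition and Lemma \ref{lem:flat}, universal relative dimension can
be tested on complete local rings. These are universally catenary, so our
universal condition agrees with Osserman's whenever the latter is defined.

\begin{cor}\label{cor:comp}
If $f:X\to Y$ and $g:Y\to Z$ have relative dimension at least $m$ and $n$
respectively, then $g\circ f$ has relative dimension at least $m+n$. The stable
and universal versions also hold.
\end{cor}

\begin{proof}
For $Z'\subseteq Z$ closed, apply \eqref{eq:add} and Proposition
\ref{prop:pointwise} to $X_{Z'}\to Y_{Z'}\to Z'$. For the other two versions,
apply this after base change.
\end{proof}

We now come to the two smoothing theorems.

\begin{prop}\label{prop:smoothing}
If $f$ has relative dimension at least $n$, then $\delta_xf\geq n$ for all $x$,
and $f$ is open on the open set $U$ where $\delta_xf=n$. Conversely, if $f$ is
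open and $\delta_xf\geq n$ for all $x$, then $f$ has relative dimension at
least $n$.
\end{prop}

\begin{proof}
We have $\delta_xf\geq e_x(X/Y)\geq n$. Let $x\in U$, let $z$ be a generization
of $f(x)$ with closure $Z$, and let $\eta$ be a generic point of $X_Z$
specializing to $x$. Then $\eta\in U$, so
$n\leq e_\eta(X_Z/Z)=n-\dim\cO_{Z,f(\eta)}$, and $f(\eta)=z$. Thus $f|_U$ is
generizing, and hence open.

Conversely, if $f$ is open, then every generic point $\eta$ of $X_Z$ lies over
the generic point of the integral scheme $Z$, so
$e_\eta(X_Z/Z)=\delta_\eta f\geq n$.
\end{proof}

\begin{prop}\label{prop:smoothing-2}
Let $Y'\subseteq Y$ be a nowhere dense closed subscheme, $X'=X_{Y'}$,
$x\in X'$, and $y=f(x)$. Suppose that
\begin{enumerate}
\item[(I)] $f$ has relative dimension at least $n$ at $x$;
\item[(II)] $e_\eta(X'/Y')=n$ for every generic point $\eta$ of $X'$
specializing to $x$.
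\end{enumerate}
Then no irreducible component of $X$ through $x$ maps into $Y'$. If in addition
\begin{enumerate}
\item[(III)] $X'\to X$ has relative dimension at least $-s$ at $x$,
\end{enumerate}
then $n\leq e_x(X/Y)\leq n+s-c$, where $c=\dim\cO_{Y,y}-\dim\cO_{Y',y}$.
\end{prop}

Condition (III) holds if $Y'\to Y$ has universal relative dimension at least
$-s$. When $Y$ and $Y'$ are irreducible, $Y$ is universally catenary and $s=c$,
the equality case of \eqref{eq:dim-ineq} recovers \cite[Proposition 3.8]{os}.

\begin{proof}
Suppose a generic point $\eta$ of $X$ specializes to $x$ and lies in $X'$. It
is then a generic point of $X'$. As $Y'$ is nowhere dense,
$\dim\cO_{Y',f(\eta)}<\dim\cO_{Y,f(\eta)}$, so $e_\eta(X/Y)<n$ by (II). This
contradicts (I) and Proposition \ref{prop:pointwise}.

That proposition also gives $e_x(X/Y)\geq n$, and under (III) it gives
$e_x(X'/X)\geq -s$. By (II) and \eqref{eq:dim-ineq} we have
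$e_x(X'/Y')\leq n$. Computing $e_x(X'/Y)$ in two ways by \eqref{eq:add}, we find
$$-s+e_x(X/Y)\leq e_x(X'/Y)=e_x(X'/Y')-c\leq n-c.\qedhere$$
\end{proof}

\section{Base change}\label{sec:base-change}

Relative dimension is not preserved by base change \cite[Example 5.3]{os}. In
this section we show that, for base changes of finite type, any failure is
already visible on the affine line.

\begin{lem}\label{lem:radicial}
Let $T\to Y$ be finite and surjective. Suppose $t\in T$ is the only point over
$y\in Y$, and $\kappa(t)/\kappa(y)$ is purely inseparable. If $x'\in X_T$ lies
over $t$ and has image $x\in X$, then $e_{x'}(X_T/T)=e_x(X/Y)$.
\end{lem}

\begin{proof}
The point $x'$ is the only one over $x$. Hence
$\Spec\cO_{T,t}\to\Spec\cO_{Y,y}$ and $\Spec\cO_{X_T,x'}\to\Spec\cO_{X,x}$ are
finite and surjective, so each has source and target of equal dimension. Also
$\tr(x'/t)=\tr(x/y)$.
\end{proof}

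\begin{thm}\label{thm:line}
If $f$ has stable relative dimension at least $n$, then $X_T\to T$ has relative
dimension at least $n$ for every $T$ locally of finite type over $Y$. In
particular, stable relative dimension at least $n$ is preserved by such base
changes.
\end{thm}

\begin{proof}
Suppose not. Then we may take $T$ integral and find a generic point $\eta$ of
$X_T$, with images $t\in T$ and $y\in Y$, such that
$$m-\dim\cO_{T,t}<n,\qquad\text{where } m=\tr(\eta/t).$$
The hypothesis on $f$ is preserved by localization, so we may assume that
$Y=\Spec A$ is local with closed point $y$.

We first make $T$ quasi-finite by cutting it down; compare the proof of
\cite[Proposition 2.1]{br}. The point $\eta$ is a generic point of the closed
subscheme $F=X_y\times_{\kappa(y)}T_y$ of $X_T$. Since $F\to T_y$ is flat, $t$
is a generic point of $T_y$. Shrinking $T$, we may assume that $T_y$ is
irreducible, say of dimension $r$. Let $W$ be an irreducible open neighborhood
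of $\eta$ in $X_T$ on which the fiber dimension over $T$ is at most $m$. Then
$W\subseteq F$ as sets. Choose $x'\in W$ with residue field finite over
$\kappa(y)$. Its image $t'$ is a closed point of $T_y$, so
$$\dim\cO_{T,t'}\geq\dim\cO_{T,t}+r.$$
In a neighborhood of $t'$, let $T_1$ be cut out by $r$ functions lifting a
system of parameters of $\cO_{T_y,t'}$. Then $T_1\to Y$ is quasi-finite at
$t'$, and $\dim\cO_{T_1,t'}\geq\dim\cO_{T,t}$. As $W\subseteq F$, the scheme
$X_{T_1}$ is supported over $t'$ near $x'$. Therefore
$$e_{x'}(X_{T_1}/T_1)\leq m-\dim\cO_{T_1,t'}<n.$$

By Zariski's main theorem we may replace $T_1$ by $\Spec C$, with $C$ a finite
$A$-algebra, without changing a neighborhood of $t'$. By the Chinese remainder
theorem, there is $a\in C$ which lies in every maximal ideal other than $t'$,
and whose residue at $t'$ is a nonzero generator of the separable closure of
$\kappa(y)$ in $\kappa(t')$. Let $Z\subseteq\AA^1_Y$ be the spectrum of the
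$A$-subalgebra of $C$ generated by $a$. The morphism $T_1\to Z$ is finite and
surjective, $t'$ is the only point over its image, and the residue field
extension there is purely inseparable. Lemma \ref{lem:radicial} now gives a
point $x\in X_Z$ with $e_x(X_Z/Z)<n$. This contradicts Proposition
\ref{prop:pointwise} for $\AA^1_X\to\AA^1_Y$.
\end{proof}

\begin{cor}\label{cor:stable-smoothing}
If $f$ has stable relative dimension at least $n$, it has the smoothing
property in dimension $n$. If $\delta_xf=n$ for all $x$, then $f$ has stable
relative dimension at least $n$ if and only if it has universal relative
dimension at least $n$, if and only if it is universally open.
\end{cor}

\begin{proof}
Universal openness may be tested on base changes of finite type
\cite[8.10.2]{ega}. Now apply Theorem \ref{thm:line} and both directions of
Proposition \ref{prop:smoothing}.
\end{proof}

For closed immersions over a field, the next result follows from Theorem
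\ref{thm:line} and \cite[Theorem 1]{koh}.

\begin{thm}\label{thm:universal}
Suppose $Y$ is locally of finite type over a field or over $\ZZ$. If $f$ has
stable relative dimension at least $n$, then it has universal relative
dimension at least $n$.
\end{thm}

\begin{proof}
We may take $X$ and $Y=\Spec A$ affine. Over a field, $f$ comes from a morphism
over a finitely generated subfield. By Lemma \ref{lem:flat} and Proposition
\ref{prop:pointwise}, that morphism also has stable relative dimension at least
$n$, and it suffices to treat it. So we may assume that $A$ is essentially of
finite type over $\ZZ$.

Let $T$ be an integral locally Noetherian $Y$-scheme, $\eta$ a generic point of
$X_T$ over $t\in T$, and $m=\tr(\eta/t)$. Let $R$ be a quotient domain of
$\widehat\cO_{T,t}$ of the same dimension. The closed fiber of $X_R$ is the
fiber of $X_T$ over $t$, and $\eta$ remains a generic point of $X_R$. We must
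show that $m-\dim R\geq n$.

Write $R=P/\fp$, with $P$ a power series ring over a field or a Cohen ring. Let
$z_1,\dots,z_N$ be a regular system of parameters of $P$, and let
$h=N-\dim R$ be the height of $\fp$. Since $P_\fp$ is regular, we can choose
generators $p_1,\dots,p_l$ of $\fp$ and an element $s\notin\fp$ such that
\begin{equation}\label{eq:link}
sp_i\in(p_1,\dots,p_h)\qquad\text{for all }i.
\end{equation}

The homomorphism to $P$ from the prime field, or from $\ZZ_{(p)}$ in the Cohen
ring case, is regular. By Popescu's theorem \cite{po}, a regular homomorphism
of Noetherian rings is a filtered colimit of smooth ones. After localizing, $P$
is thus a filtered colimit, along local homomorphisms, of regular local rings
$B$ essentially of finite type over $\ZZ$. For $B$ large, the elements $z_j$,
$p_i$ and $s$ lift compatibly to $B$ and satisfy \eqref{eq:link} there. Then
$R$ is the colimit of the local rings $R_B=B/(p_1,\dots,p_l)$, so for $B$ large
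the map $A\to R$ factors through $R_B$. Let $\eta_B\in X_{R_B}$ be the image of
$\eta$. The $z_j$ are nilpotent in a neighborhood of $\eta$, and hence, for $B$
large, in a neighborhood of $\eta_B$.

We now estimate two dimensions. The preimage of $\fp$ in $B$ contains a minimal
prime $\fq$ of $(p_1,\dots,p_l)$. As $s\notin\fq$, \eqref{eq:link} and Krull's
theorem show that $\fq$ has height at most $h$. Since $B$ is regular,
$$\dim R_B\geq\dim B-h.$$
Next, the $z_j$ are linearly independent in $\fm_B/\fm_B^2$, because they are
so in $\fm_P/\fm_P^2$. Thus $\dim B/(z_1,\dots,z_N)=\dim B-N$. Near $\eta_B$,
the scheme $X_{R_B}$ is supported over the zero locus of the $z_j$, and its
fiber dimension at $\eta_B$ is $m$. It follows that
$$e_{\eta_B}(X_{R_B}/\Spec R_B)\leq(\dim B-N)+m-(\dim B-h)=m-\dim R.$$
But $R_B$ is essentially of finite type over $A$, so the left side is at least
$n$ by Theorem \ref{thm:line} and Proposition \ref{prop:pointwise}.
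\end{proof}

\begin{cor}\label{cor:gap}
Suppose $Y$ is locally of finite type over an algebraically closed field. If
$f$ has relative dimension at least $n$, then it has universal relative
dimension at least $n-1$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:universal}, it is enough to show that
$\dim_xX_T\geq\dim T+n-1$ for every integral closed subscheme
$T\subseteq\AA^1_Y$ and every closed point $x\in X_T$. The image $t\in T$ of
$x$ has the form $(y,\lambda)$, with $\lambda$ in the ground field. The scheme
$Z=T\cap(Y\times\{\lambda\})$ is a closed subscheme of $Y$, so by Proposition
\ref{prop:pointwise},
$$\dim_xX_T\geq\dim_xX_Z\geq\dim_tZ+n\geq\dim T-1+n.\qedhere$$
\end{proof}

\section{Relative dimension over an arbitrary base}\label{sec:val}

We now drop all Noetherian hypotheses. Fix any scheme $S$, and let $f:X\to Y$
be a morphism of $S$-schemes, locally of finite type.

\begin{defn}\label{def:val}
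A \textbf{test pair} $(V,T)$ consists of a valuation ring $V$, possibly a
field, with a morphism $\Spec V\to S$, and an integral affine scheme $T$,
dominant and of finite type over $V$. If $w$ is a point of a scheme locally of
finite type over $V$, lying over $v\in\Spec V$, set
$$d_V(w)=\begin{cases}\tr(w/v)&\text{if $v$ is the generic point,}\\
\tr(w/v)-1&\text{otherwise.}\end{cases}$$
Let $d_V(T)$ be the value at the generic point of $T$.

We say that $f$ has \textbf{valuative relative dimension at least $n$} (over
$S$) if for every test pair $(V,T)$, every $S$-morphism $T\to Y$, and every
generic point $\eta$ of $X_T$, we have
\begin{equation}\label{eq:val}
d_V(\eta)\geq d_V(T)+n.
\end{equation}
\end{defn}

For a discrete valuation ring, \eqref{eq:val} is the usual count in which a
component gains one dimension by dominating the base. The condition is local
on $X$, and is preserved by arbitrary base change of $S$-schemes. Given a
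morphism $S\to S_0$, the condition over $S_0$ implies the condition over $S$.

\begin{lem}\label{lem:val-comp}
If $f:X\to Y$ and $g:Y\to Z$ have valuative relative dimension at least $m$ and
$n$ respectively, then $g\circ f$ has valuative relative dimension at least
$m+n$.
\end{lem}

\begin{proof}
Let $(V,T)$ be a test pair with $T\to Z$, and $\eta$ a generic point of $X_T$.
Choose a reduced irreducible component of $Y_T$ containing the image of $\eta$,
and an affine open neighborhood $T'$ of that image in the component. Let $\xi$
be the generic point of $T'$, let $\fp\subseteq V$ be the prime below it, and
set $V'=V/\fp$. Then $(V',T')$ is a test pair. The scheme $X\times_YT'$ is
locally closed in $X_T$, and has $\eta$ as a generic point. Hence
$d_{V'}(\eta)\geq d_{V'}(\xi)+m$.

If $\fp=0$, then $d_V=d_{V'}$. Otherwise $d_V(\xi)=d_{V'}(\xi)-1$, while
$d_V(\eta)\geq d_{V'}(\eta)-1$. In both cases
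$d_V(\eta)\geq d_V(\xi)+m\geq d_V(T)+n+m$.
\end{proof}

\begin{thm}\label{thm:val-smoothing}
If $f$ has valuative relative dimension at least $n$, then it has the smoothing
property in dimension $n$. Conversely, if $f$ is universally generizing and
$\delta_xf\geq n$ for all $x$, then $f$ has valuative relative dimension at
least $n$.
\end{thm}

\begin{proof}
Taking $V=\kappa(y)$ and $T=\Spec V$ shows that every component of $X_y$ has
dimension at least $n$. To finish the first assertion we may assume that
$\delta_xf=n$ for all $x$. Since the hypotheses are preserved by base change,
it then suffices to show that $f$ is generizing.

Let $y'$ be a generization of $f(x)$. Choose a valuation ring $V$ and a
morphism $T=\Spec V\to Y$ sending the generic point to $y'$ and the closed
point to $f(x)$. Lift $x$ to $X_T$, and let $\eta$ be a generic point of $X_T$
specializing to the lift, lying over $v\in\Spec V$. We have $\tr(\eta/v)=n$ and
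$d_V(\eta)\geq n$, so $v$ is the generic point. The image of $\eta$ in $X$ is
then a generization of $x$ over $y'$.

For the converse, every generic point $\eta$ of $X_T$ lies over the generic
point $\tau$ of $T$, and $\tr(\eta/\tau)$ is the fiber dimension at $\eta$.
Thus $d_V(\eta)=d_V(T)+\tr(\eta/\tau)\geq d_V(T)+n$.
\end{proof}

We next show that no larger class of morphisms supports such a theory.

\begin{lem}\label{lem:test}
Let $(V,T)$ be a test pair with $T\to Y$, and $k=d_V(T)$. If $X_T\to\Spec V$
has the smoothing property in dimension $n+k$, then \eqref{eq:val} holds at
every generic point $\eta$ of $X_T$.
\end{lem}

\begin{proof}
Let $\eta$ lie over $v$. The fiber dimension at $\eta$ is $\tr(\eta/v)$, so
$\tr(\eta/v)\geq n+k$. If the inequality is strict, we are done. Otherwise
generizations of $v$ lift to generizations of $\eta$, so $v$ is the generic
point and $d_V(\eta)=n+k$.
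\end{proof}

\begin{prop}\label{prop:maximal}
For each $n$, let $\cP_n$ be a class of morphisms of $S$-schemes, locally of
finite type, such that
\begin{enumerate}
\item[(I)] $\cP_n$ is closed under base change;
\item[(II)] if $f\in\cP_n$, and $g$ is flat of finite presentation with fibers
of pure dimension $k$, then $g\circ f\in\cP_{n+k}$;
\item[(III)] every member of $\cP_n$ has the smoothing property in dimension
$n$.
\end{enumerate}
Then every member of $\cP_n$ has valuative relative dimension at least $n$.
Moreover, the morphisms of valuative relative dimension at least $n$ form such
a family of classes.
\end{prop}

\begin{proof}
Let $f\in\cP_n$, and let $(V,T)$ be a test pair with $T\to Y$ and $k=d_V(T)$.
By (I), (II) and Proposition \ref{prop:val-rings}, the morphism
$X_T\to\Spec V$ lies in $\cP_{n+k}$. Now apply (III) and Lemma \ref{lem:test}.
The last assertion follows from Lemma \ref{lem:val-comp} and Theorem
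\ref{thm:val-smoothing}.
\end{proof}

It remains to compare the valuative theory with the Noetherian one.

\begin{thm}\label{thm:compare}
Let $S$ be locally Noetherian, and $Y$ locally of finite type over $S$. If $f$
has stable relative dimension at least $n$, then it has valuative relative
dimension at least $n$. The converse holds for all such $f$ and all $n$ if and
only if $\dim S\leq1$.
\end{thm}

\begin{proof}
Let $(V,T)$ be a test pair with $T\to Y$, and $k=d_V(T)$. Working locally on
$T$, we may assume that $S=\Spec\Lambda$ and $Y$ are affine. Write $V$ as the
union of its finitely generated $\Lambda$-subalgebras $B$. By Proposition
\ref{prop:val-rings} and \cite[8.8.2, 11.2.6]{ega}, for $B$ large we have
$T=T_B\otimes_BV$ with $T_B$ flat of finite type over $B$, and $T\to Y$ factors
through an $S$-morphism $T_B\to Y$. The locus in $T_B$ where the fiber
dimension over $B$ differs from $k$ is constructible, and has empty preimage in
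$T$. After enlarging $B$ it is therefore empty \cite[8.3.4]{ega}.

Now $X_{T_B}\to T_B$ has stable relative dimension at least $n$ by Theorem
\ref{thm:line}, and $T_B\to\Spec B$ has stable relative dimension at least $k$
by Proposition \ref{prop:smoothing}. By Corollaries \ref{cor:comp} and
\ref{cor:stable-smoothing}, the composition has the smoothing property in
dimension $n+k$. So does its base change $X_T\to\Spec V$, and Lemma
\ref{lem:test} gives the first assertion.

Next suppose that $\dim S\leq1$ and that $f$ has valuative relative dimension
at least $n$. We may again take $S$ and $Y$ affine. Let $T$ be integral, affine
and of finite type over $Y$, and let $\eta$ be a generic point of $X_T$, with
images $t\in T$ and $s\in S$. Let $O$ be the local ring at $s$ of the reduced
closure of the image of $T$, let $\epsilon=\dim O\in\{0,1\}$, and let $k$ be
the dimension of the generic fiber of $T_O$ over $O$. By \eqref{eq:dim-ineq},
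$$\dim\cO_{T,t}+\tr(t/s)\leq k+\epsilon.$$
Let $O'$ be the normalization of $O$, and $T'\subseteq T_{O'}$ the reduced
closure of the generic fiber. The morphism $T'\to T_O$ is integral and
surjective, so $\eta$ lifts to a generic point $\eta'$ of $X_{T'}$. Let $V$ be
the local ring of $O'$ at the image of $\eta'$. By the Krull--Akizuki theorem
it is a valuation ring of rank $\epsilon$. The test pair $(V,T'_V)$ gives
$$\tr(\eta/s)-\epsilon=d_V(\eta')\geq k+n.$$
Subtracting the two inequalities, we get
$e_\eta(X_T/T)=\tr(\eta/t)-\dim\cO_{T,t}\geq n$. Thus $f$ has stable relative
dimension at least $n$.

Finally, suppose that $\dim\cO_{S,s}\geq2$ for some $s$. Let $Y=S$, and let $X$
be the closure of $s$. Then $f$ does not have relative dimension at least $-1$.
On the other hand, for any test pair, $X_T$ is supported on a union of fibers
of $T\to\Spec V$. Each generic point $\eta$ of $X_T$ is generic in such a
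fiber, so $d_V(\eta)\geq d_V(T)-1$ by Proposition \ref{prop:val-rings}. Hence
$f$ has valuative relative dimension at least $-1$.
\end{proof}

\section{Examples and further discussion}\label{sec:exs}

We begin by checking that the determinantal constructions of moduli theory
give the expected bounds over every base.

\begin{cor}\label{cor:det}
Let $Y\to Z$ be a flat morphism locally of finite type of arbitrary
$S$-schemes, with fibers of pure dimension $m$. Suppose $X\subseteq Y$ is
locally a finite intersection of determinantal loci whose expected codimensions
have sum $c$. Then $X\to Z$ has valuative relative dimension at least $m-c$.
\end{cor}

\begin{proof}
The generic determinantal locus of codimension $c'$ in a space of matrices over
$\ZZ$ has universal relative dimension at least $-c'$ \cite[Example 3.4]{os}.
By Theorem \ref{thm:compare}, each of its base changes has valuative relative
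dimension at least $-c'$ over $\ZZ$, and hence over $S$. Now apply Lemma
\ref{lem:val-comp} and Theorem \ref{thm:val-smoothing}.
\end{proof}

For morphisms of smooth varieties, the difference of the dimensions is a
universal bound \cite[Corollary 5.1]{os}. This fails when the target is the
cone over a quadric surface \cite[Example 5.4]{os}. For hypersurface targets,
it turns out that a topological condition rules out such failures. The closest
earlier results known to us concern isolated singularities, and go through
Hochster's theta invariant \cite{ho2} and its description as a linking number
\cite{bvs}. Here the singular locus may have any dimension.

\begin{prop}\label{prop:hypersurface}
Let $Y$ be a complex variety of dimension $m$ which is a rational homology
manifold, with embedding dimension at most $m+1$ at each closed point. Let $X$
be locally of finite type over $\CC$, with all components of dimension at least
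$l$. Then every $\CC$-morphism $X\to Y$ has universal relative dimension at
least $l-m$.
\end{prop}

\begin{proof}
We may take $X$ and $Y$ affine. By Theorem \ref{thm:universal}, it suffices to
show that for $T$ integral and of finite type over $Y$, every component of
$X_T$ has dimension at least $l+\dim T-m$. Now $X_T$ is the preimage in
$X\times T$ of the diagonal $\Delta\subseteq Y\times Y$. If the bound fails,
there is therefore a variety $W$ over $Y\times Y$ in which the preimage of
$\Delta$ has a component of codimension at least $m+1$. Choose a general closed
point $w$ of this component. Cutting by hypersurfaces through $w$ and passing
to a component, we may assume that $\dim W=m+1$ and that $w$ is isolated in the
preimage of $\Delta$.

Let $(y,y)$ be the image of $w$, and $U$ a contractible analytic neighborhood
of $y$ embedded in $\CC^{m+1}$. Define $u:U\times U\to\CC^{m+1}$ by
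$u(a,b)=a-b$, so that $u^{-1}(0)$ is the diagonal $\Delta_U$. Consider the
pullback maps
$$H^{2m+2}_{\{0\}}(\CC^{m+1},\QQ)\to H^{2m+2}_{\Delta_U}(U\times U,\QQ)\to
H^{2m+2}_{\{w\}}(W,\QQ).$$
The germ $(W,w)\to(\CC^{m+1},0)$ is finite, and the image of the orientation
class evaluates on the fundamental class of $W$ to the degree of this germ. So
the composition is nonzero. But $U$ and $U\times U$ are oriented rational
homology manifolds, so by duality the middle group is
$H^{BM}_{2m-2}(U,\QQ)\cong H^2(U,\QQ)=0$. This is a contradiction.
\end{proof}

\begin{ex}
Corollary \ref{cor:gap} is sharp, by the normalization of a nodal curve
\cite[Example 5.3]{os}. Over other fields the loss can be arbitrarily large.
Let $X=\AA^d_\CC$ with $d\geq1$, and let $Y$ be the spectrum of the
$\RR$-algebra of complex polynomials with real constant term. Then $X\to Y$ is
a finite homeomorphism, so it has relative dimension at least $0$ by
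Proposition \ref{prop:smoothing}. But $X\times_YX$ consists of the diagonal and
one isolated point, so $X\to Y$ does not have universal relative dimension at
least $1-d$.
\end{ex}

\begin{rem}
Two comparisons are left open here; neither is needed for the smoothing
theorems. We have not determined all locally Noetherian $Y$ for which Theorem
\ref{thm:universal} holds. Also, universal relative dimension at least $n$ over
any locally Noetherian scheme $Y$ implies the valuative condition over $S=Y$,
but we do not know whether it always implies the valuative condition over
$\ZZ$.
\end{rem}

\section{Relative dimension and stacks}\label{sec:stacks}

With the composition laws in hand, we can pass to stacks by the method of
\cite[\S\S 4 and 7]{os}. Algebraic stacks are as in \cite{stacks}, with no
separation hypotheses. Let $\star$ stand for ``stable,'' ``universal'' or
``valuative''; in the first two cases all schemes and stacks are taken to be
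locally Noetherian.

\begin{lem}\label{lem:descent}
Let $f:X\to Y$ be a morphism of schemes, locally of finite type.
\begin{enumerate}
\item[(a)] If $p:X'\to X$ is smooth and surjective of pure relative dimension
$m$, then $f$ has $\star$ relative dimension at least $n$ if and only if
$f\circ p$ has $\star$ relative dimension at least $n+m$.
\item[(b)] If $Y'\to Y$ is smooth and surjective, then $f$ has $\star$ relative
dimension at least $n$ if and only if $X_{Y'}\to Y'$ does.
\end{enumerate}
\end{lem}

\begin{proof}
For any $T\to Y$, the generic points of $X'_T$ map onto the set of generic
points of $X_T$, with residue field extensions of transcendence degree $m$.
This proves (a).

In (b), ``only if'' is compatibility with base change, which in the stable case
is Theorem \ref{thm:line}. For the converse, working locally, we may assume
that $Y'\to Y$ has pure relative dimension $m$. It then has $\star$ relative
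dimension at least $m$. By Corollary \ref{cor:comp} or Lemma
\ref{lem:val-comp}, the morphism $X_{Y'}\to Y$ has $\star$ relative dimension
at least $n+m$. Now apply (a) to $X_{Y'}\to X$.
\end{proof}

Let $f:\cX\to\cY$ be locally of finite type. A \textbf{presentation} of $f$ is
a pair of smooth surjections $Y\to\cY$ and $P:X\to\cX\times_\cY Y$ from
schemes.

\begin{defn}\label{def:stacks}
We say that $f$ has \textbf{$\star$ relative dimension at least $n$} if, for
some presentation, the morphism $X\to Y$ has $\star$ relative dimension at
least $n+\reldim_{\tilde x}P$ near each point $\tilde x\in X$.
\end{defn}

Given presentations $X_1\to Y_1$ and $X_2\to Y_2$, choose smooth covers by
schemes
$$Y_3\to Y_1\times_\cY Y_2,\qquad
X_3\to(X_1\times_\cX X_2)\times_{Y_1\times_\cY Y_2}Y_3.$$
Then $Y_3\to Y_i$ and $X_3\to X_i\times_{Y_i}Y_3$ are smooth and surjective for
$i=1,2$. By Lemma \ref{lem:descent}, the condition of Definition
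\ref{def:stacks} therefore holds for every presentation if it holds for one.

For $\tilde x\in X$ over $x\in\cX$, we have
$\delta_xf=\delta_{\tilde x}(X\to Y)-\reldim_{\tilde x}P$. We call $f$
\textbf{universally generizing} if $X\to Y$ is so for every presentation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\to Y$ be a presentation of $f$. Given $\cY'\to\cY$, a smooth cover
$Y'\to Y\times_\cY\cY'$ by a scheme yields a presentation $X_{Y'}\to Y'$ of the
base change. This proves the first half of (i). Given $g:\cY\to\cZ$, first
choose a presentation $Y\to Z$ of $g$, and then a presentation $X\to Y$ of $f$
with the same $Y$. Then $X\to Z$ is a presentation of $g\circ f$, and the
relative dimensions of the covers add. So the second half of (i) follows from
Lemma \ref{lem:val-comp}.

Part (iii) and the first assertion of (ii) follow from Theorem
\ref{thm:val-smoothing}, applied to each open subscheme of $X$ on which
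$\reldim P$ is constant. If $f$ is locally of finite presentation, then so is
$X\to Y$. The latter is then universally open on the preimage of $\cU$, and so
$f$ is universally open on $\cU$. Reducedness of $\cY$ and geometric
reducedness of fibers pass to the presentation, and flatness descends from it,
so the rest of (ii) follows from Proposition \ref{prop:flatness}.

Finally, (iv) follows by applying Theorems \ref{thm:universal} and
\ref{thm:compare} to a presentation.
\end{proof}

We end with the Noetherian theory, which now needs no base scheme at all.
Although stacks have no good notion of dimension of a local ring
\cite[Example 6.9]{os}, the relative invariant does descend. For $\cY$ locally
Noetherian, set
$$e_x(\cX/\cY)=e_{\tilde x}(X/Y)-\reldim_{\tilde x}P.$$
Any two points of $X_1$ and $X_2$ over $x$ lift to a common point of $X_3$, so
this is well defined by Lemma \ref{lem:flat} and \eqref{eq:add}.

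\begin{cor}
For morphisms locally of finite type between arbitrary locally Noetherian
algebraic stacks, stable and universal lower bounds add under composition, and
each implies the conclusions of Theorem \ref{thm:main}(ii). For quasi-separated
stacks, Proposition \ref{prop:smoothing-2} also holds, with stable relative
dimension in (I) and (III).
\end{cor}

\begin{proof}
The first statement is proved as above, using Corollaries \ref{cor:comp} and
\ref{cor:stable-smoothing}. For the second, smooth covers of quasi-separated
stacks are open and lift generizations \cite[5.6 and 5.7.1]{lmb}. Thus nowhere
dense closed substacks have nowhere dense preimages. Moreover, the generic
points of a cover which specialize to $\tilde x$ map onto the generic points of
the stack which specialize to $x$. Since $\reldim P$ is locally constant, the
assertion is Proposition \ref{prop:smoothing-2} for $X\to Y$ at $\tilde x$,
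with $n+\reldim_{\tilde x}P$ in place of $n$.
\end{proof}

\end{document}
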